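# Incompressible nearest walks: the sharp form of Asarin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a continuous path starting at 0 is a Martin-Löf random Brownian path if and only if, for every $n$, one of the $n$-step walks nearest to it is incompressible. Consequently Asarin's theorem holds with radius $(\frac14\log n+c\log\log n)/\sqrt n$ exactly when $c>3/8$. The proof shows that simple random walk can be coupled with Brownian motion so that, with probability tending to 1, no walk is closer to the Brownian path. In particular, the best constant in the Komlós–Major–Tusnády approximation of $n$ steps of simple random walk is $1/4$.

## 1. Introduction

For $x\in\{\pm1\}^n$, let $\ell_x\in C[0,1]$ start at 0 and have slope $x_i\sqrt n$ on $[(i-1)/n,i/n]$. We write $K$ for prefix-free Kolmogorov complexity in bits, $\|\cdot\|$ for the uniform norm, and $\log$ for the natural logarithm. Martin-Löf randomness refers to Wiener measure, as in [2, 12].

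### Previous results

**Theorem A** (Asarin and Pokrovskii [2]; see [12, Theorem 1.4]). *A path $W\in C[0,1]$ is Martin-Löf random if and only if there is $b$ such that, for all large $n$, some $x\in\{\pm1\}^n$ satisfies $K(x)\ge n-b$ and $\|\ell_x-W\|\le n^{-1/10}$.*

Asarin [1] reduced the radius to $20n^{-1/6}\log n$. Kjos-Hanssen and Szabados [12] reduced it to $C\log n/\sqrt n$, with $C$ unspecified, and showed that $\frac12\sqrt{\log n/n}$ is too small. They asked whether $o(\log n/\sqrt n)$ is possible [12, Question 5.1]. To my knowledge, theirs is the best previous result.

Their proof uses the Komlós–Major–Tusnády (KMT) theorem [13], which couples $n$ steps of a random walk with Brownian motion to within $O(\log n)$. This order is optimal, by the large-increment arguments of Bártfai [3] and Erdős and Rényi [9]. There are newer proofs for simple random walk [5, 14], and computable bounds that lose a logarithmic factor [17]. I know of no earlier determination of the best constant.

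### New results

Put
$$d_n(W)=\min_{x\in\{\pm1\}^n}\|\ell_x-W\|,$$
and let $\mathcal N_n(W)$ be the set of minimizers, the *nearest walks*.

**Theorem 1.** *Let $W\in C[0,1]$ with $W(0)=0$, and let $c>3/8$. The following are equivalent.*

*(a) $W$ is Martin-Löf random.*

*(b) There is $b$ such that, for every $n$, some $x\in\mathcal N_n(W)$ has $K(x)\ge n-b$.*

*(c) There is $b$ such that, for all large $n$, some $x\in\{\pm1\}^n$ has $K(x)\ge n-b$ and*
$$\|\ell_x-W\|\le\frac{\frac14\log n+c\log\log n}{\sqrt n}.$$

Statement (b) gives the least possible error for each individual random path and each $n$. Both constants in (c) are sharp.

**Theorem 2.** *Every Martin-Löf random $W$ satisfies $\sqrt n\,d_n(W)\ge\frac14\log n-\frac12\log\log n$ for all large $n$. Almost every $W$ satisfies $\sqrt n\,d_n(W)>\frac14\log n+\frac38\log\log n$ for infinitely many $n$.*

Thus the question in [12] has a negative answer. The proof of Theorem 1 also gives a purely probabilistic result.

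**Theorem 3.** *There are $C,\delta>0$ such that, for each $n$, a Brownian motion $W$ and a uniformly distributed $X\in\{\pm1\}^n$ can be coupled with*
$$\mathbb P(X\notin\mathcal N_n(W))\le Cn^{-\delta}.$$
*For these couplings, the sequence $\sqrt n\,\|\ell_X-W\|-\frac14\log n$ is tight.*

No coupling can have error below $d_n(W)$, so $1/4$ is the best KMT constant for simple random walk on a fixed horizon.

The size of $d_n$, and hence Theorem 2, follows from classical facts about Brownian increments. The main new point is that an incompressible, or uniformly distributed, walk can attain $d_n$. To show this, we couple the two processes on a grid with error a small multiple of $\log n$ (Section 4). We then match paths on short intervals using a taut string and Hall's condition (Section 5). Finally, we join the intervals at points where both processes are quiet (Section 6).

## 2. Conventions and standard tools

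From now on $c,C$ denote positive constants that may change from line to line, and $n$ is large. Set
$$\varepsilon=10^{-3},\qquad L=\log n,\qquad m=\lceil L^{1.1}\rceil,\qquad \rho=n^{-\varepsilon^2/2}.$$
We mostly work with $B(t)=\sqrt n\,W(t/n)$ on $[0,n]$, and with $D_n=\sqrt n\,d_n(W)$.

A *walk* is a continuous function $x$ on an interval with integer endpoints that has slope $\pm1$ between consecutive integers and satisfies $x(j)\equiv j\pmod 2$. By parity, the pointwise maximum and minimum of two walks are walks. Strings are identified with walks starting at 0, and $S$ denotes simple random walk.

We use the following standard results.

* **Hoeffding's inequality** [11]. A sum of $t$ samples, with or without replacement, from a population of $\pm1$'s deviates from its mean by more than $a$ with probability at most $2e^{-a^2/(2t)}$. For $t$ independent $\pm1$ variables, the same bound holds for the largest deviation of a partial sum.
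* **Line crossing.** For $\alpha,\beta>0$, Brownian motion, or a Brownian bridge from 0 to 0, crosses the line $\alpha+\beta t$ with probability at most $e^{-2\alpha\beta}$.
* **Strassen's theorem** [16]. Let $A^s$ be the closed $s$-neighbourhood of $A$. If two laws on a Euclidean space satisfy $\nu(A)\le\mu(A^s)+\alpha$ for all closed $A$, they can be coupled to within distance $s$ outside probability $\alpha$.
* **Hall's condition** (max-flow min-cut). Let $\mu$ be a law, let $\nu$ be a law on a finite set $\Omega$, and let $y\mapsto\Gamma(y)\subseteq\Omega$ be measurable. If $\mu\{y:\Gamma(y)\subseteq A\}\le\nu(A)+\alpha$ for all $A$, there is a coupling with $\mathbb P(x\notin\Gamma(y))\le\alpha$. It is found by solving a finite system of linear inequalities, so it can be chosen measurably in any parameters.
* **Gaussian isoperimetry** [4]. If $\gamma$ is standard Gaussian measure and $\gamma(A)=\Phi(a)$, then $\gamma(A^s)\ge\Phi(a+s)$. Here $\Phi$ is the normal distribution function.
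* **Solovay's criterion** (see [8]). If uniformly effectively open sets have summable measures, then a Martin-Löf random point lies in only finitely many of them.

Define
$$h(w)=\tfrac{1+w}2\log(1+w)+\tfrac{1-w}2\log(1-w)=\sum_{i\ge1}\frac{w^{2i}}{2i(2i-1)}$$
and $h_v(w)=h(w)-h(v)-h'(v)(w-v)$. A $\pm1$ variable with mean $w$ has entropy $\log2-h(w)$. The usual bounds for types [7, Chapter 11] are
$$\frac{2^Te^{-Th(w)}}{T+1}\le\binom{T}{T(1+w)/2}\le2^Te^{-Th(w)}.\tag{1}$$

For $|v|\le0.1$ and $|w|\le1$ we have
$$\tfrac12(w-v)^2\le h_v(w)\le\tfrac12(w-v)^2\big[1+0.39(|w|+2|v|)^2\big].\tag{2}$$
The lower bound holds because $h''(w)=1/(1-w^2)\ge1$. For the upper bound, note that for even $p\ge4$,
$$\frac{w^p-v^p-pv^{p-1}(w-v)}{(w-v)^2}=\sum_{j=0}^{p-2}(j+1)v^jw^{p-2-j}\le w^2+2|vw|+4v^2.$$
Now sum the series for $h$, using $2(\log2-\frac12)<0.39$.

## 3. The distance to the nearest walk

Let
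$$R_T=\max_{s,t\in[0,T]}\big(|B(t)-B(s)|-|t-s|\big),\qquad R^0=\max_{t\in[0,n]}\big(|B(t)|-t\big).$$

**Lemma 4.** *For every continuous $B$ with $B(0)=0$,*
$$R_n/2\le D_n\le\max(R_n/2,R^0)+2.\tag{3}$$
*For Brownian motion and real $T,a\ge1$,*
$$\mathbb P(R_T>a)\le CTe^{-2a}+Ce^{-cT},\qquad \mathbb P(R_T\le a)\le C\exp(-cTe^{-2a}).\tag{4}$$

*Proof.* The lower bound in (3) holds because walks are 1-Lipschitz. For the upper bound, the function $\min_s(B(s)+|t-s|)+R_n/2$ is 1-Lipschitz and within $R_n/2$ of $B$. Truncating its value at time $t$ to $[-t,t]$ gives a 1-Lipschitz $g$ with $g(0)=0$ and $\|g-B\|\le\max(R_n/2,R^0)$. Let $x$ step up at time $j$ exactly when $x(j)\le g(j+1)$. Then $|x-g|\le1$ at integers, so $\|x-g\|\le2$.

For (4), let $Y(t)=B(t)-t$, and let $\sigma_j$ be its hitting time of $-j$. The variables $M_j=j+\max_{[\sigma_j,\sigma_{j+1}]}Y$, $j\ge0$, are i.i.d. Since $e^{2Y}$ is a martingale,
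$$\mathbb P(M_j>a)=\frac{1-e^{-2}}{e^{2a}-e^{-2}}\asymp e^{-2a}\qquad(a\ge0).$$
Outside probability $Ce^{-cT}$ we have $\sigma_{\lfloor T/2\rfloor}\le T\le\sigma_{\lceil2T\rceil}$. In that case $\max_{s\le t\le T}(Y(t)-Y(s))$ lies between $\max_{j<\lfloor T/2\rfloor}M_j$ and $1+\max_{j<2T}M_j$. Apply this to $B$ and to $-B$. ∎

Let $G_n$ be the set of $W$ for which the following four conditions hold.

* **(G1)** $|B(t)-B(s)|\le12\sqrt{L(|t-s|+1)}$ for all $s,t$.
* **(G2)** Whenever $s_0<\dots<s_k$ in $[0,n]$ have gaps at least 1, with $k\le L^{0.3}$ and $s_k-s_0\le L^2$,
$$\sum_{i=1}^k\frac{(B(s_i)-B(s_{i-1}))^2}{2(s_i-s_{i-1})}\le(1+\varepsilon)L.$$
* **(G3)** $|B(t)-B(p)|\le4\varepsilon L+\varepsilon|t-p|$ for $p\in\{0,n\}$ and all $t$.
* **(G4)** $D_n\ge0.22L$.

**Lemma 5.** *For some $\delta>0$, we have $\mathbb P\big(\bigcup_{n\le n'\le2n}G_{n'}^c\big)=O(n^{-\delta})$.*

*Proof.* Outside probability $O(n^{-6})$, we have $|B(j)-B(i)|\le4\sqrt{L|j-i|}$ for all integers $i,j$, and $|B(t)-B(\lfloor t\rfloor)|\le4\sqrt L$ for all $t$. These bounds imply (G1). By Lemma 4, (G4) fails with probability at most $C\exp(-cn^{0.12})$. Both estimates can be summed over $n'$.

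Suppose (G3) fails for some $n'\in[n,2n]$. In the scaling for $n$, this gives $|B(t)-B(p)|>2\varepsilon L+\varepsilon|t-p|$ for some $t$ and some $p\in\{0,n\}$. That event has probability at most $4n^{-4\varepsilon^2}$.

The sum in (G2) is invariant under Brownian scaling. A failure for some $n'$ therefore gives, in the scaling for $n$, a tuple with gaps at least $1/2$, span at most $2L^2$, $k\le2L^{0.3}$, and sum exceeding $(1+\varepsilon)L$.

Round its times down to multiples of $L^{-2}$. Outside probability $O(nL^2e^{-L^2/2})$, such rounding never changes $B$ by more than 1. The square root of the sum then changes by a factor $1+O(L^{-2})$ and an additive term $O(\sqrt k)$. So the rounded sum exceeds $(1+\varepsilon/2)L$.

There are $n^{1+o(1)}$ rounded tuples. For each of them the sum has law $\chi_k^2/2$, and
$$\mathbb P(\chi_k^2/2>a)\le L^{k/2}e^{-(1-1/L)a}.$$
The union bound is $n^{-\varepsilon/2+o(1)}$. ∎

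The next three sections prove the main estimate.

**Proposition 6.** *For all large $n$ and every $A\subseteq\{\pm1\}^n$,*
$$\mathbb P\big(W\in G_n,\ \mathcal N_n(W)\subseteq A\big)\le(1-\rho)^{-2}\,2^{-n}|A|+n^{-3}.$$

## 4. Coupling on a grid

We use the recursive scheme of [13], but split each interval into many parts so that there are few levels. Fix an integer $q$ with $\log q>2/\varepsilon$. Constants may depend on $q$.

Let $N=q^d$ be the largest power of $q$ with $n/N\ge m$, and put $t_i=\lfloor in/N\rfloor$. The *blocks* $[t_{i-1},t_i]$ have lengths in $[m,qm]$. The *chord* of a path is the affine function with the same endpoint values.

**Lemma 7.** *The vectors $(S(t_i))_i$ and $(B(t_i))_i$ can be coupled so that $\max_i|S(t_i)-B(t_i)|\le\varepsilon L$ outside probability $O(n^{-6})$.*

*Proof.* **One subdivision.** Split an interval of length $M$ into parts of integer lengths $l_1,\dots,l_q$, each within 1 of some $l\ge m$. Condition the walk to have increment $vM$ on the interval, where $|v|\le4\sqrt{L/M}$. Let $\nu$ be the law of the walk minus its chord at the $q-1$ division points. Let $\gamma$ be the corresponding Brownian bridge law.

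We claim that $\nu$ and $\gamma$ can be coupled so that, outside probability $O(n^{-7})$, all coordinates differ by at most
$$1+O(L^{3/2}l^{-1/2}).\tag{5}$$

The law $\gamma$ is standard Gaussian for the Euclidean norm
$$|z|_*^2=\sum_{i=1}^q(z_i-z_{i-1})^2/l_i,\qquad z_0=z_q=0.$$
Let $\varphi$ be its Lebesgue density. The law $\nu$ lives on a translate of $(2\mathbb Z)^{q-1}$. Let $U_z$ be the cube of side 2 centred at $z$, and set $\tilde\nu=\sum_z\nu(z)\,\gamma(\cdot\mid U_z)$. Passing from $\nu$ to $\tilde\nu$ moves each coordinate by at most 1.

If $|z|_*^2=O(L)$, the slopes $w_i=v+(z_i-z_{i-1})/l_i$ are $O(\sqrt{L/l})$, and $h''=1+O(L/l)$ in that range. Stirling's formula gives
$$\mathbb P(S(j)=wj)=\sqrt{2/(\pi j)}\,\exp\big(-jh(w)+O(w^2+1/j)\big)$$
for attainable $|w|\le1/2$. Since $\sum l_ih(w_i)-Mh(v)=\sum l_ih_v(w_i)$, it follows that
$$\nu(z)=2^{q-1}\varphi(z)\exp O\big((L/l)(1+|z|_*^2)\big).$$
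With $\xi$ uniform on $[-1,1]^{q-1}$, symmetry gives
$$\gamma(U_z)=2^{q-1}\varphi(z)\,\mathbb E\big[e^{-|\xi|_*^2/2}\cosh\langle z,\xi\rangle_*\big]=2^{q-1}\varphi(z)\exp O\big((1+|z|_*^2)/l\big).$$
Hence, on the ball $\mathcal B=\{|z|_*^2\le20qL\}$,
$$\Big|\log\frac{d\tilde\nu}{d\gamma}(z)\Big|\le\eta(1+|z|_*^2),\qquad\text{where }\eta=CL/l=o(1).$$
By Hoeffding's inequality and Gaussian tails, both $\tilde\nu$ and $\gamma$ give $\mathcal B^c$ mass $O(n^{-8})$.

Let $\nu_1$ equal $\tilde\nu$ on $\mathcal B$ and $\gamma$ off $\mathcal B$. Its density with respect to $\gamma$ lies between $\Psi^{-4\eta}$ and $\Psi^{4\eta}$, where $\Psi=e^{(1+|z|_*^2)/4}$ satisfies $\int\Psi\,d\gamma\le C$. Jensen's inequality under $\gamma(\cdot\mid A)$ gives
$$\Big|\log\frac{\nu_1(A)}{\gamma(A)}\Big|\le4\eta\log\frac C{\gamma(A)}.$$

Write $\gamma(A)=\Phi(a)$. Apply the last inequality to $A$ if $a\le0$, and to $A^c$ if $a>0$. In both cases its right side is $O(\eta(1+|a|)^2)$. Since $(\log\Phi)'(t)\asymp1+|t|$ for $t\le1$, we obtain
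$$\tilde\nu(A)\le\Phi\big(a+C\eta(1+|a|)\big)+O(n^{-8})\le\Phi(a+s)+O(n^{-7}),$$
where $s=5C\eta\sqrt L$. The second inequality is immediate for $|a|\le4\sqrt L$, and follows from Gaussian tails otherwise.

Isoperimetry and Strassen's theorem now couple $\tilde\nu$ and $\gamma$ to within $s$ in the norm $|\cdot|_*$, outside probability $O(n^{-7})$. Since $\max_i|z_i|\le\sqrt M\,|z|_*$, this proves (5).

The same argument in dimension one, with $|z|_*^2=z^2/n$ and no conditioning, couples $S(n)$ and $B(n)$ with error (5) for $l=n$.

**Recursion.** Start with this endpoint coupling, and successively fill in the grids $\{\lfloor in/q^j\rfloor\}_i$ for $j=1,\dots,d$. In each interval use the coupling above if $|v|\le4\sqrt{L/M}$, and independent bridges otherwise. The condition on $v$ fails with probability at most $2n^{-8}$. The Markov property gives the correct marginals.

At most $n$ intervals are subdivided. The difference of two chords is largest at an endpoint, so each level adds at most (5) to the error. The total error is at most
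$$d+1+O(L^{3/2}m^{-1/2})\le L/\log q+o(L)\le\varepsilon L.\qquad∎$$

## 5. Coupling on a short interval

A walk $x$ is *calm at $p$* if
$$|x(t)-x(p)|\le\varepsilon L+\varepsilon|t-p|$$
for all $t$ in its domain with $|t-p|\le m$. For Brownian paths we use the same definition with $4\varepsilon L$ in place of $\varepsilon L$. A path is *calm* if it is calm at both ends of its domain.

For a walk bridge or Brownian bridge of length at least $m$, with chord slope at most $\varepsilon/2$ in absolute value,
$$\mathbb P(\text{not calm})\le4mn^{-\varepsilon^2}\le\rho/2.\tag{6}$$
For the walk this follows from Hoeffding's inequality, since $(\varepsilon L+\varepsilon t/2)^2/(2t)\ge\varepsilon^2L$. For the Brownian bridge it follows from line crossing.

**Setting for this section.** Let $T$ be an integer with $m\le T\le C_0m$, where $C_0$ is fixed. Let $\Omega\ne\emptyset$ be the set of walks on $[0,T]$ from 0 to $vT$, where $|v|\le\varepsilon/2$. Let $\nu$ be uniform on $\Omega$. Let $\mu$ be the law of a Brownian bridge $y$ on $[0,T]$ whose fixed endpoints satisfy
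$$|y(0)|\le\varepsilon L,\qquad|y(T)-vT|\le\varepsilon L.$$
All estimates are uniform in these data.

Write $f^\circ$ for $f$ minus its chord. Let $k=\lceil L^{0.2}\rceil$, and let $\bar f$ be the linear interpolation of $f^\circ$ at the points $\lfloor iT/k\rfloor$. Put $J(f)=\frac12\int_0^T(f')^2$. By Cauchy–Schwarz,
$$J(f)\ge2\|f\|^2/T\qquad\text{if }f(0)=f(T)=0.\tag{7}$$

Call $y$ *tame* if it is calm, satisfies the inequality in (G1), and has $J(\bar y)\le(1+\varepsilon)L$. If $y$ is tame, then
$$\|y^\circ-\bar y\|=O(L^{0.95}),\qquad|v|=O(L^{-0.05}).$$
Using (G1) when $|t-p|>m$, we also have
$$|y(t)-y(p)|\le4\varepsilon L+\varepsilon|t-p|\qquad(p\in\{0,T\},\ 0\le t\le T).\tag{8}$$

Finally, define the radius and the tube
$$r(y)=\max\Big(0.22L,\ \min_{x\in\Omega}\|x-y\|\Big),\qquad\mathcal T(y)=\{x\in\Omega:\|x-y\|\le r(y)\}.$$

The next lemma shows that the tube contains many walks, even when its radius is the least one for which it is nonempty. The proof uses a taut string; see [15] for taut strings around Brownian paths.

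**Lemma 8.** *If $y$ is tame and $\|y^\circ\|>L/10$, then*
$$\nu\{x\in\mathcal T(y):x\text{ calm}\}\ge\exp\big(-J(\bar y)+L^{0.8}\big).$$

*Proof.* **Step 1: the extreme walks.** The set $\mathcal T(y)$ is nonempty and closed under maxima and minima. So it consists of all walks between a lowest element $x^-$ and a highest element $x^+$.

Suppose $x^+$ has an interior local minimum at $j$. Raising $x^+(j)$ by 2 gives a walk outside the tube. Hence $x^+(j)+2>y(t)+r(y)$ for some $t$ with $|t-j|\le1$. By (G1) and symmetry,
$$\begin{aligned}x^+(j)-y(j)&\ge0.219L&&\text{at interior local minima of }x^+,\\x^-(j)-y(j)&\le-0.219L&&\text{at interior local maxima of }x^-.\end{aligned}\tag{9}$$

**Step 2: the taut string.** Let $g$ minimize $J$ among real functions that are linear between integers and satisfy $x^-\le g\le x^+$. For $0<j<T$, put $\kappa_j=g(j+1)-2g(j)+g(j-1)$.

If $\kappa_j>0$, raising $g(j)$ slightly would decrease $J$, so $g(j)=x^+(j)$. Since $x^+\ge g$, the point $j$ is then a local minimum of $x^+$, and both adjacent slopes of $g$ lie in $[-1,1]$. The case $\kappa_j<0$ is symmetric. If all $\kappa_j$ vanish, then $g'=v$. Thus $|g'|\le1$ in all cases, and
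$$\operatorname{sgn}(\kappa_j)\,(g(j)-y(j))\ge0.219L\qquad\text{whenever }\kappa_j\ne0.\tag{10}$$

We next show that
$$|g(t)-g(p)|\le\varepsilon|t-p|\qquad(p\in\{0,T\}).\tag{11}$$
The function $g(t)-g(p)-\varepsilon|t-p|$ is nonpositive at both ends. If its maximum were positive, its leftmost maximizer $j$ would have $\kappa_j<0$. But (8) and (10) bound its value there by $5\varepsilon L-0.219L<0$. The lower bound is symmetric.

Put $u=\|g'-v\|$ and $V=\sum_j|\kappa_j|$. Since $g'$ has mean $v$, we have $V\ge u$. By (11), the first and last slopes are within $3\varepsilon/2$ of $v$, so also $V\ge2u-3\varepsilon$. Considering $u\le\frac12$ and $\frac12<u\le1+\varepsilon/2$ separately gives
$$u\le V,\qquad u^2\le0.51V.\tag{12}$$

**Step 3: the string saves energy.** We have $\|(g^\circ-\bar y)-(g-y)\|\le\varepsilon L+o(L)$. So (10) holds with $g^\circ-\bar y$ in place of $g-y$ and $0.21$ in place of $0.219$. Integration by parts gives
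$$\int(g^\circ)'(\bar y-g^\circ)'=\sum_j\kappa_j\,(g^\circ-\bar y)(j)\ge0.21LV.$$

Moreover, $\|\bar y-g^\circ\|\ge0.09L$. If some $\kappa_j\ne0$, we have just seen this. Otherwise $g^\circ=0$, and it follows from $\|y^\circ\|>L/10$. Expanding $J(\bar y)$ around $g^\circ$ and using (7), we get
$$J(\bar y)\ge J(g^\circ)+0.21LV+cL^{0.9}.\tag{13}$$

In particular $J(g^\circ)\le(1+\varepsilon)L$. Also $J(g^\circ)\le Tu^2/2$, and the two bounds together give $J(g^\circ)\le u\sqrt{TL}$. Let $I=\int_0^Th_v(g')$. By (2), (12), and $|v|=O(L^{-0.05})$,
$$I-J(g^\circ)\le0.39(u+3|v|)^2J(g^\circ)\le0.39(1+\varepsilon)Lu^2+O(L^{0.95})\,u\le0.21LV.$$
The last step uses $0.39\cdot1.001\cdot0.51<0.2$. With (13), this yields
$$I\le J(\bar y)-cL^{0.9}.\tag{14}$$

**Step 4: counting walks in the tube.** Let $X$ start at 0 and have independent $\pm1$ steps with means $g(j)-g(j-1)$. By (1), its entropy satisfies
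$$H(X)=T\log2-Th(v)-I\ge\log|\Omega|-I.$$
Put $\Delta=\|X-g\|$. Doob's inequality gives $\mathbb E\Delta\le2\sqrt T$. Hoeffding's inequality gives $\mathbb P(\Delta>\varepsilon L/2)\le2e^{-cL^{0.9}}$.

Define a walk $Z$ from 0 as follows. It copies each step of $X$ unless that step would leave $[x^-,x^+]$. In that case it takes the opposite step, which we call a *correction*. By parity, a downward correction occurs only when $Z$ is on $x^+$ and $x^+$ steps down. The symmetric statement holds for upward corrections. Hence $Z\in\mathcal T(y)$.

A downward correction lowers $Z-X$ by 2, to a value $x^+-X\ge-\Delta$. An upward correction raises it by 2, to a value $x^--X\le\Delta$. Therefore $\|Z-X\|\le\Delta$, and any series of successive corrections in one direction has at most $\Delta$ members.

After a downward correction, $Z$ must follow $x^+$ for as long as $x^+$ descends. So $Z$ visits an interior local minimum of $x^+$ before the next upward correction. There $Z-y\ge0.219L$, by (9). Likewise, $Z-y\le-0.219L$ at some time between an upward correction and the next downward one. By (G1), passing between these two levels takes time at least $cL$. Thus there are $O(T/L)$ series.

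The set $F$ of corrected steps therefore has $\mathbb E|F|=O(T^{3/2}/L)=O(L^{0.65})$. Hence
$$H(F)\le\log(T+1)+\mathbb E|F|\log T=O(L^{0.7}).$$
Since $(Z,F)$ determines $X$,
$$H(Z)\ge\log|\Omega|-I-O(L^{0.7}).$$

By (11) and $\|Z-g\|\le2\Delta$, the walk $Z$ is calm when $\Delta\le\varepsilon L/2$. Conditioning on whether $Z$ is calm gives
$$H(Z)\le\log2+\log\big|\{x\in\mathcal T(y):x\text{ calm}\}\big|+2Te^{-cL^{0.9}}.$$
The last two bounds and (14) prove the lemma. ∎

**Lemma 9.** *If $x\in\Omega$ is calm and $\|x^\circ\|>L/10$, then*
$$\mu\{y\text{ calm}:\|y-x\|\le0.22L\}\ge\exp\big(-J(\bar x)+L^{0.8}\big).$$

*Proof.* We have $\|x^\circ-\bar x\|=O(L^{0.9})$. Put $\theta=L/(20\|\bar x\|)\in(0,1)$ and $f=(1-\theta)\bar x$. By (7),
$$J(f)\le J(\bar x)-\theta J(\bar x)\le J(\bar x)-cL^{0.9}.$$
The Cameron–Martin formula and the symmetry of the centred bridge give
$$\mu(\|y^\circ-f\|\le L^{0.9})\ge e^{-J(f)}\mu(\|y^\circ\|\le L^{0.9})\ge\tfrac12e^{-J(f)}.$$
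On this event, $y$ is within $\varepsilon L+O(L^{0.9})$ of the function $(1-\theta)x(t)+\theta vt$. That function satisfies the calmness inequality for walks, and it is within $L/20+o(L)$ of $x$. So $y$ is calm and $\|y-x\|\le0.22L$. ∎

**Lemma 10.** *Fix $\Lambda\ge1$. Let $\mu',\nu'$ be probability laws whose densities with respect to $\mu,\nu$ are at most $\Lambda$ everywhere and at least $1/\Lambda$ on calm paths. For large $n$, they can be coupled so that $\|x-y\|\le r(y)$ whenever $y$ is tame and $x$ is calm.*

*Proof.* Call a pair $(y,x)$ *acceptable* if $y$ is not tame, or $x$ is not calm, or $\|x-y\|\le r(y)$. Let $\Gamma(y)$ and $\Gamma(x)$ be the sets of acceptable partners.

Call $y$ *hard* if it satisfies the hypotheses of Lemma 8, and call $x$ hard if it satisfies those of Lemma 9. If neither is hard, the pair is acceptable: when $y$ is tame and $x$ is calm, we have $\|x-y\|\le0.2L+\varepsilon L$.

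Under $\mu$, the variable $2J(\bar y)$ has law $\chi^2_{k-1}$. Bounding the volume of a ball in $\mathbb R^{k-1}$ gives
$$\int_{J(\bar y)\le2L}e^{J(\bar y)}\,d\mu\le(4\sqrt L)^k=e^{O(L^{0.3})}.$$
The function $\bar x$ takes at most $(T+1)^k$ values. By (1) and the lower bound in (2), each value $f$ has $\nu$-probability at most $(T+1)e^{-J(f)}$. Hence $\int e^{J(\bar x)}\,d\nu\le e^{O(L^{0.3})}$ as well. Lemmas 8 and 9 now give
$$\int_{y\text{ hard}}\frac{d\mu'(y)}{\nu'(\Gamma(y))}\le1,\qquad\int_{x\text{ hard}}\frac{d\nu'(x)}{\mu'(\Gamma(x))}\le1,\tag{15}$$
since both integrals are at most $\Lambda^2\exp(O(L^{0.3})-L^{0.8})$.

We check Hall's condition. Let $A\subseteq\Omega$ and $E=\{y:\Gamma(y)\subseteq A\}$. If every $y\in E$ is hard, the first inequality in (15) gives $\mu'(E)\le\nu'(A)$.

Otherwise $A$ contains every walk that is not hard. Each $x\notin A$ is then hard and has $\Gamma(x)\subseteq E^c$. The second inequality in (15) gives $\nu'(A^c)\le\mu'(E^c)$, which again says $\mu'(E)\le\nu'(A)$. ∎

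## 6. Proof of Proposition 6

A fixed grid will typically contain points at which the processes are not calm. We therefore choose cut points at random, in such a way that they have the same law for both processes.

**Choosing the cuts.** Fix an integer $Q\ge10/\varepsilon^2$, so that $\rho^Q\le n^{-5}$. Set aside the first and last blocks of Section 4. Divide the others into consecutive groups of $2Q$ blocks, leaving fewer than $2Q$ over. Divide each group into $Q$ pairs of adjacent blocks. The common endpoint of a pair is a *candidate*. The candidates, together with $0$ and $n$, are the *sites*. No block is adjacent to two sites.

Carry out the following construction separately for $Y=S$ and $Y=B$. Let $\mathcal G=\sigma(Y(t_i):i\le N)$. Call a block *steep* if its chord slope exceeds $\varepsilon/2$ in absolute value. For a site $p$, let $O_p$ be the event that $Y$ is calm at $p$ or that a block adjacent to $p$ is steep. By (6), $\mathbb P(O_p\mid\mathcal G)\ge1-\rho$.

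Given $Y$, declare the sites *open* independently, with probabilities
$$\chi_p=\frac{(1-\rho)\mathbf 1_{O_p}}{\mathbb P(O_p\mid\mathcal G)}.$$
Each $\chi_p$ depends only on the increments of $Y$ in the blocks adjacent to $p$. Given only $\mathcal G$, the sites are therefore open independently with probability exactly $1-\rho$.

In each group choose an open candidate uniformly. If none is open, choose uniformly among all $Q$ candidates. Adding the two endpoints gives cuts $0=\tau_0<\tau_1<\dots<\tau_{N'}=n$, with gaps in $[m,5Qqm]$.

Let $\tilde{\mathbb P}_Y$ be the law of $(Y,\tau)$ conditioned on $0$ and $n$ being open. It has the following properties.

1. The grid values have their original law. The vector $\tau$ is independent of them and uniform over its possible values.
2. The law of $Y$ has density $\chi_0\chi_n/(1-\rho)^2$ with respect to its original law. This density is at most $(1-\rho)^{-2}$. It is at least 1 when $Y$ is calm at $0$ and $n$.
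3. Outside probability $O(n^{-4})$, no block is steep and $Y$ is calm at every cut.

For property 3, note that a block is steep with probability at most $2e^{-\varepsilon^2m/8}$, and that a group has no open candidate with probability $\rho^Q$.

**The conditional laws of the pieces.** Fix a value of $\tau$. By Bayes' formula, the conditional law of $Y$ has density $\prod_{j=0}^{N'}w_j$ with respect to its original law, where
$$w_0=\frac{\chi_0}{1-\rho},\qquad w_{N'}=\frac{\chi_n}{1-\rho},\qquad w_j=Q\,\mathbb P(\text{group }j\text{ selects }\tau_j\mid Y)\quad(0<j<N').$$
We have $0\le w_j\le Q$, and $w_j\ge1/2$ if $Y$ is calm at $\tau_j$. The $w_j$ depend on disjoint sets of blocks, and $\mathbb E(w_j\mid\mathcal G)=1$ under the original law.

Condition also on all the values $Y(\tau_j)$. Let $Y_j$ be the piece of $Y$ on $[\tau_{j-1},\tau_j]$, and let $\beta_j$ be its ordinary bridge law. The weight $w_j$ is a function of $(Y_j,Y_{j+1})$, with a nonexistent piece omitted at either end. Put
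$$\bar w_j(Y_j)=\int w_j(Y_j,y)\,\beta_{j+1}(dy),\qquad\bar w_0=1,\qquad\bar w_{N'}=w_{N'}.$$
Given $\mathcal G$ and the path up to the end of group $j$, the later weights are independent with mean 1. So $(Y_1,\dots,Y_j)$ has density $w_0\cdots w_{j-1}\bar w_j$ with respect to $\beta_1\otimes\dots\otimes\beta_j$. Given the earlier pieces, $Y_j$ therefore has $\beta_j$-density
$$\frac{w_{j-1}(Y_{j-1},Y_j)\,\bar w_j(Y_j)}{\bar w_{j-1}(Y_{j-1})}.\tag{16}$$

Suppose that all pieces have chord slope at most $\varepsilon/2$ in absolute value. By (6), each $\bar w_i$ is then at least $1/4$ on calm pieces. If $Y_{j-1}$ is calm, or if $j=1$, the density (16) is at most $4Q^2$ everywhere and at least $1/(8Q)$ on calm pieces. These are the density hypotheses of Lemma 10, with $\Lambda=8Q^2$.

**The coupling.** Sample a single uniform $\tau$. Independently, sample the coupling of Lemma 7, and keep only the values at the cuts. Then sample the pairs $(B_j,S_j)$ in order, giving each piece its conditional law under $\tilde{\mathbb P}_B$ or $\tilde{\mathbb P}_S$. Use Lemma 10 whenever its hypotheses hold, after moving $(\tau_{j-1},S(\tau_{j-1}))$ to the origin. Otherwise sample the two pieces independently. By property 1, the marginals are $\tilde{\mathbb P}_B$ and $\tilde{\mathbb P}_S$.

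By Lemma 7 and property 3, outside probability $O(n^{-4})$ Lemma 10 is used at every step and all pieces are calm. Suppose that this happens and that $G_n$ holds. By (G1) and (G2), every $B_j$ is tame. So $\|S_j-B_j\|\le r(B_j)$.

We claim that $r(B_j)\le D_n$. Work in the translated coordinates, with $y=B_j$. Let $x$ be the restriction to this interval of a nearest walk to $B$. The highest and lowest elements of $\Omega$ are
$$\omega^+(t)=\min(t,\ vT+T-t),\qquad\omega^-(t)=\max(-t,\ vT-T+t).$$
By (8), $\omega^--5\varepsilon L\le y\le\omega^++5\varepsilon L$. Hence $\max(\omega^-,\min(x,\omega^+))$ belongs to $\Omega$ and is within $\max(D_n,5\varepsilon L)$ of $y$. The claim now follows from (G4).

Thus $\|S-B\|\le D_n$, so $S$ is a nearest walk. By (G3) and property 2, the law of $B$ in this coupling dominates Wiener measure on $G_n$. Therefore
$$\mathbb P(W\in G_n,\ \mathcal N_n(W)\subseteq A)\le\tilde{\mathbb P}_S(S\in A)+O(n^{-4})\le(1-\rho)^{-2}2^{-n}|A|+n^{-3}.\qquad∎$$

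## 7. Proofs of the theorems

### Proof of Theorem 3

Proposition 6 and Lemma 5 give, for some $\delta>0$ and all $A$,
$$\mathbb P(\mathcal N_n(W)\subseteq A)\le2^{-n}|A|+Cn^{-\delta}.$$
Hall's condition supplies the coupling. The sequence $D_n-\frac14\log n$ is tight by Lemma 4 and the bound $\mathbb P(R^0>a)\le2e^{-2a}$. ∎

### Proof of Theorem 1

**(a) implies (b).** Let $A_n=\{x\in\{\pm1\}^n:K(x)<n\}$. As in [12, Lemma 3.1], Kraft's inequality gives $\sum_n2^{-n}|A_n|\le1$.

Let $E_n=\{W:\mathcal N_n(W)\subseteq A_n\}$. A path $W$ lies in $E_n$ exactly when each $x\in\{\pm1\}^n$ either has $K(x)<n$ or satisfies $\|\ell_{x'}-W\|<\|\ell_x-W\|$ for some $x'\in\{\pm1\}^n$. So the sets $E_n$ are uniformly effectively open. By Lemma 5 and Proposition 6, for large $i$,
$$\mathbb P\Big(\bigcup_{2^i\le n<2^{i+1}}E_n\Big)\le C2^{-\delta i}+\sum_{2^i\le n<2^{i+1}}\big(2\cdot2^{-n}|A_n|+n^{-3}\big).$$
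This is summable in $i$. By Solovay's criterion, a Martin-Löf random $W$ has a nearest walk with $K(x)\ge n$ for all large $n$. A suitable $b$ covers the remaining $n$.

**(a) implies (c).** Given (b), it suffices to show that for each rational $a>3/4$ and each Martin-Löf random $W$,
$$D_n\le\tfrac14\log n+\tfrac a2\log\log n+O(1).\tag{17}$$
Define
$$F(\lambda)=\max_{s,t\in[0,1]}\big(|W(t)-W(s)|-\lambda|t-s|\big),\qquad\vartheta(\lambda)=\frac{\log\lambda+a\log\log\lambda}\lambda.$$
Under Wiener measure, $\lambda F(\lambda)$ has the law of $R_{\lambda^2}$. Take $\lambda_j=\exp(j^{2/3})$. By (4), the effectively open events $\{F(\lambda_j)>\vartheta(\lambda_j)\}$ have probability $O(j^{-4a/3})$, which is summable. So $F(\lambda_j)\le\vartheta(\lambda_j)$ for all large $j$.

The function $F$ is convex. On $[\lambda_j,\lambda_{j+1}]$ we have $\vartheta''=O(\lambda_j^{-3}\log\lambda_j)$, while $(\lambda_{j+1}-\lambda_j)^2=O(\lambda_j^2/\log\lambda_j)$. Linear interpolation therefore gives $F(\lambda)\le\vartheta(\lambda)+O(1/\lambda)$ for all large $\lambda$. In particular,
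$$R_n=\sqrt n\,F(\sqrt n)\le\tfrac12\log n+a\log\log n+O(1).$$

Failure of (G3) is effectively open. By Lemma 5 and Solovay's criterion, (G3) holds for all large $n$, and then $R^0\le4\varepsilon L$. Now (3) gives (17).

**(c) implies (a)** by Theorem A.

**(b) implies (a).** By Theorem A, it suffices to show that (b) forces $d_n(W)=O(\log n/\sqrt n)$.

Let $x$ be a nearest walk with $K(x)\ge n-b$. If some $l$ consecutive steps of $x$ contain at most one step of a given sign, then $K(x)\le n-l+O(\log n)$. So for a suitable $l=O(\log n)$, any $l$ consecutive steps contain at least two steps of each sign.

Let $H^\pm=\{t:\pm(x(t)-B(t))\ge D_n-2\}$. We claim that at least one of the following holds:

* $D_n\le4$;
* some points of $H^+$ and $H^-$ are within $4l$ of each other;
* $H^+\cup H^-$ meets $[0,2l]$.

Suppose that none holds. Partition $[0,n]$ into closed intervals with integer endpoints and lengths in $[l,2l]$. Give a division point the offset $-2$ if an adjacent interval meets $H^+$, the offset $+2$ if one meets $H^-$, and the offset 0 otherwise. This is consistent, and the offset at time 0 is 0.

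By reversing at most two steps of one sign in each interval, we obtain a walk $x'$ such that $x'-x$ takes these offsets and is monotone on each interval. Then $|x'-x|\le2$ everywhere, and $x'=x\mp2$ on $H^\pm$. Hence $\|x'-B\|<D_n$, a contradiction. This proves the claim.

In the second case, $|B(t)-B(s)|\ge2D_n-4-4l$ for some $s,t$ with $|t-s|\le4l$. In the third, $|B(t)|\ge D_n-2-2l$ for some $t\le2l$. So in all three cases, every 2-Lipschitz function starting at 0 is at distance at least $D_n-4-6l$ from $B$.

In the present scaling, the $4n$-step approximants are 2-Lipschitz. Thus
$$d_n(W)\le d_{4n}(W)+O(\log n/\sqrt n).$$
By (3) and uniform continuity, $d_n(W)\to0$. Summing along $n,4n,16n,\dots$ gives the required bound. ∎

### Proof of Theorem 2

By (4), the effectively open event $\{R_n<\frac12L-\log L\}$ has probability at most $Ce^{-cL^2}$, which is summable in $n$. Solovay's criterion and (3) give the first assertion.

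For the second, we use the test of Chung, Erdős and Sirao [6]. Let $\psi$ be nonnegative, continuous and nondecreasing, with $\int^\infty\psi(t)^3e^{-\psi(t)^2/2}\,dt=\infty$. Then almost surely there are arbitrarily small $\sigma>0$, and times $s\in[0,1-\sigma]$, such that
$$|W(s+\sigma)-W(s)|>\sqrt\sigma\,\psi(1/\sigma).$$

The test applies to $\psi(t)^2=2\log t+5\log\log t$. For such a $\sigma$, write $\psi=\psi(1/\sigma)$ and take $n=\lfloor\psi^2/(4\sigma)\rfloor$. Then
$$2D_n\ge R_n\ge\psi\sqrt{n\sigma}-n\sigma=\psi^2/4-o(1).$$
Also $\log n=\log(1/\sigma)+\log\log(1/\sigma)-\log2+o(1)$, so
$$\psi^2=2\log n+3\log\log n+2\log2+o(1).$$
Therefore $D_n\ge\frac14\log n+\frac38\log\log n+\frac14\log2-o(1)$ along an infinite sequence of $n$. ∎
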